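\documentclass[10pt,a4paper]{amsart}
\usepackage{a4}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\sL}{\mathscr L}
\newcommand{\bW}{\mathbf W}
\newcommand{\br}{{\boldsymbol\rho}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Ordered solutions of a cross-diffusion system]{On ordered solutions of a cross-diffusion system:\\ a short proof through the total flux}
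\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Kim and M\'esz\'aros on two densities in an interval which share a pressure and have ordered drifts: the minimizing movement scheme keeps the densities in order and converges, along a subsequence, to a weak solution. The order is kept because sorting a pair lowers its cost. After that, only an identity for the total flux has to be passed to the limit, and one integration by parts identifies the pressure. The argument treats the porous medium law and the height constraint together, and needs only Lipschitz potentials. It also gives the incompressible limit and the patch solutions. An example shows that under the height constraint the discrete densities need not converge almost everywhere.
\end{abstract}

\maketitle

\section{Introduction}

Fix an interval $\Om=(0,L)$, a time $T>0$ and an exponent $m\in(1,\infty]$. We consider two nonnegative densities which evolve in $Q:=(0,T)\times\Om$ according to
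\begin{equation}\label{PME}
\partial_t\rho^i-\partial_x\big((\partial_xp+\Phi_i')\rho^i\big)=0,\qquad i=1,2,\tag{PME$_m$}
\end{equation}
with no flux through $\partial\Om$. They interact through the pressure $p$, which is tied to the total density $\s:=\rho^1+\rho^2$ by
\begin{equation}\label{pressure}
p=\frac m{m-1}\s^{m-1}\quad\text{if }m<\infty,\qquad\quad \s\le1,\ \ p\ge0,\ \ p(1-\s)=0\quad\text{if }m=\infty.
\end{equation}
At a formal level, $\br=(\rho^1,\rho^2)$ follows the Wasserstein gradient flow of $\cF_m+\cG$, where
\[
\cF_m(\br):=\frac1{m-1}\int_\Om\s^m\dd x,\qquad \cG(\br):=\int\Phi_1\dd\rho^1+\int\Phi_2\dd\rho^2 .
\]
Here $\cF_m=+\infty$ if $\s\notin L^m(\Om)$, and $\cF_\infty$ equals $0$ if $\s\le1$ and $+\infty$ otherwise.

Our purpose is to give a simpler proof of the main theorem of Kim and M\'esz\'aros \cite[Theorem 1.1]{KM}, which justifies this picture for ordered data. A pair of measures is \emph{ordered} if, for some $c\in[0,L]$, $\rho^2$ is concentrated on $[0,c]$ and $\rho^1$ on $[c,L]$. The potentials satisfy
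\begin{equation}\label{HPhi}
\Phi_1,\Phi_2\text{ are Lipschitz on }[0,L]\quad\text{and}\quad\Phi_2-\Phi_1\text{ is nondecreasing}.\tag{H$_\Phi$}
\end{equation}
The initial pair $\br_0$ has masses $M_1,M_2>0$, with sum $M$, and satisfies
\begin{equation}\label{Hrho}
\br_0\text{ is ordered},\qquad\cF_m(\br_0)<\infty,\qquad\text{and }M<L\text{ if }m=\infty.\tag{H$_\rho^m$}
\end{equation}
Both hypotheses are in force throughout. Weak solutions are those of \cite{KM}; see Definition~\ref{def:weak}.

\begin{theorem}[Segregation and convergence of the scheme]\label{thm:main}
Let $m\in(1,\infty]$, and let $\br_\tau$ be the piecewise constant interpolation of the minimizing movement scheme \eqref{MM} with step $\tau>0$. Then $\br_\tau(t)$ is ordered for all $t$. Every sequence $\tau\downarrow0$ has a subsequence along which the following holds.
\begin{enumerate}
\item Each $\rho^i_\tau$ converges to a density $\rho^i$, in $W_2$ uniformly on $[0,T]$, and weakly in $L^{2m-1}(Q)$ (weakly-$\star$ in $L^\infty(Q)$ if $m=\infty$).
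\item If $m<\infty$, then $\rho^i_\tau\to\rho^i$ a.e.\ in $Q$ and strongly in $L^{2m-1}(Q)$.
\item The pair $(\rho^1,\rho^2)$ is ordered at all times and is a weak solution of \eqref{PME}.
\end{enumerate}
\end{theorem}

The two companion results \cite[Theorems 1.2 and 1.3]{KM} follow with little further work.

\begin{theorem}[Incompressible limit]\label{thm:limit}
Suppose that $\rho_0^1+\rho^2_0\le1$ and $M<L$. For each finite $m$, let $\br_m$ be a limit of the scheme as in Theorem~\ref{thm:main}. Every sequence $m\to\infty$ has a subsequence along which $\br_m$ converges, weakly in $L^q(Q)$ for all $q\in(1,\infty)$, to an ordered weak solution of {\rm(PME$_\infty$)}.
\end{theorem}

\begin{theorem}[Patches]\label{thm:patch}
Suppose that each $\Phi_i$ is convex and each $\rho_0^i$ is the characteristic function of an interval. Then every ordered weak solution of {\rm(PME$_\infty$)} has the form $\rho^i(t)=\chi_{(a^i(t),b^i(t))}$, and the intervals move by the two-phase Hele-Shaw law \eqref{HS}.
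\end{theorem}

\begin{remark}
In \cite{KM} the potentials are also assumed to be $C^1$ and semiconvex, which we do not need. The summary statement \cite[Theorem 1.1]{KM} does not exclude $m=\infty$ from its assertion of a.e.\ convergence, but the detailed statement \cite[Theorem 4.3]{KM} does. The restriction is necessary. Appendix~\ref{sec:example} shows that a.e.\ convergence can fail for $m=\infty$ under all the hypotheses of \cite{KM}.
\end{remark}

We turn to earlier work. Segregated solutions without drifts were constructed by Bertsch, Gurtin, Hilhorst and Peletier \cite{BGHP}. The variational treatment of the height constraint, for one density, is due to Maury, Roudneff-Chupin and Santambrogio \cite{MRS}. For unordered drifts in one dimension, solutions which may mix were obtained in \cite{ES,MP,Skr}, and weak solutions need not be unique \cite{CJSY,EP}. The constructions in \cite{ES,MP,Skr} regularize the equation and do not address the scheme.

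Apart from \cite{KM}, the closest work is that of Santambrogio and Schulz \cite{SS}. They construct segregated solutions on $\R$ for arbitrary segregated data and Lipschitz potentials, with pressure laws that include every finite $m>1$. They describe the pair by the quantile function $X$ of the total density, and so do we. Their scheme is posed directly for $X$, so the order is imposed on it, and the case $m=\infty$ is not covered.

\medskip
{\it Difficulties and ingredients}
\medskip

The obstacle is the product $\rho^i\partial_xp$, whose factors converge a priori only weakly. The proof in \cite{KM} passes to the limit in this product for each species. It uses optimality conditions with Kantorovich potentials, the Aubin--Lions theorem of Rossi and Savar\'e \cite{RS}, two families of momenta for each species, and a separate argument for $m=\infty$. The proof in \cite{SS} solves a singular equation of $p$-Laplace type for $X$ by the Minty--Browder method. It has to handle the absolutely continuous and singular parts of the derivative of $X$, and then return to the original variables.

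We never take a limit in $\rho^i\partial_xp$, and the proofs of the theorems never differentiate $X$ in the mass variable. We keep the velocity $v=\partial_tX$ as a function of mass, and the quantity $P=\s^m$ (or $P=p$ if $m=\infty$) as a function of position. With $F$ the cumulative mass, the two are linked by the identity for the total flux,
\[
-\partial_xP=\s\,v(F)+\rho^1\Phi_1'+\rho^2\Phi_2'.
\]
This identity holds exactly at each step of the scheme. It is linear in $P$ and $v$, so it survives weak limits. Since at most one species is present at each point, it contains both equations of the system. What remains is the relation between $P$ and $\s$ in the limit. For every $m$ this follows from $\int P_\tau(\s_\tau-\s)=-\int\partial_xP_\tau\,(F_\tau-F)\to0$.

Several ingredients are borrowed. Our sorting argument is a global version of the exchange of mass in \cite[Proposition 4.1]{KM}, and it adds transport plans as in \cite[Lemma A.3]{KM}. Variation along a vector field goes back to \cite{JKO}. Deducing strong convergence from the convergence of a product and monotonicity is a classical device for degenerate parabolic equations; see \cite{Mou}. No result of \cite{KM} or \cite{SS} is used. From optimal transport we need only the textbook facts stated in Section~\ref{sec:setting}.

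\medskip
{\it Structure of the paper}
\medskip

Section~\ref{sec:scheme} studies one step of the scheme, and Section~\ref{sec:limit} completes the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:limit} and~\ref{thm:patch} are proved in Section~\ref{sec:infty}. Appendix~\ref{sec:example} contains the counterexample.

\section{The minimizing movement scheme and its minimizers}\label{sec:scheme}

\subsection{Setting and notation}\label{sec:setting}
Let $I:=(0,M)$, $I_2:=(0,M_2)$ and $I_1:=(M_2,M)$. We write $\|\cdot\|$ for the norm of $L^2(I)$ and $\sL_J$ for Lebesgue measure on an interval $J$. Let $\cK$ be the set of nondecreasing maps $I\to[0,L]$. It is convex, and it is compact in $L^2(I)$ by Helly's theorem. The quadratic Wasserstein distance between measures of equal mass is denoted by $W_2$, and $\bW_2^2(\br,\bar\br):=W_2^2(\rho^1,\bar\rho^1)+W_2^2(\rho^2,\bar\rho^2)$.

The following facts hold for any value of the mass \cite[Chapter 2]{San}. A measure $\s$ of mass $M$ on $[0,L]$ equals $X_\#\sL_I$ for exactly one $X\in\cK$, called its quantile function. If $\s$ has no atoms, then $\s([0,X(s)])=s$. For two measures with quantile functions $X$ and $\bar X$, the only optimal plan is $(X,\bar X)_\#\sL_I$.

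To each $X\in\cK$ we attach
\[
\rho^i:=X_\#\sL_{I_i},\qquad \s:=\rho^1+\rho^2,\qquad F(x):=\s([0,x]).
\]
Indices and bars on $X$ carry over to these objects. The pair $\br$ is ordered. Every ordered pair arises in this way, as one sees by placing the quantile functions of $\rho^2$ and $\rho^1$ end to end. Hence
\begin{equation}\label{iso}
\bW_2(\br,\bar\br)=\|X-\bar X\|=W_2(\s,\bar\s)\qquad\text{for ordered pairs }\br,\bar\br.
\end{equation}
If $\s$ has a density, then $F(X(s))=s$, and therefore
\begin{equation}\label{change}
\rho^i=\s\,\chi_{I_i}(F),\qquad \int_{I_i}H(s,X(s))\dd s=\int_\Om H(F(x),x)\,\rho^i(x)\dd x
\end{equation}
for every Borel function $H$ for which either side is defined. In particular $\rho^1\rho^2=0$ a.e. Products such as $\s\,v(F)$ are understood to vanish where $\s=0$.

\subsection{Minimizing movements}
Given $\tau>0$, put $\br_{\tau,0}:=\br_0$. For $k\ge1$, let $\br_{\tau,k}$ be any minimizer of
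\begin{equation}\label{MM}
\br\longmapsto\cF_m(\br)+\cG(\br)+\frac1{2\tau}\bW_2^2(\br,\bar\br),\qquad\bar\br:=\br_{\tau,k-1},\tag{MM$_m$}
\end{equation}
among \emph{all} pairs of measures on $[0,L]$ with masses $M_1,M_2$. Minimizers exist, because this class is weakly compact and the functional is lower semicontinuous. Comparison with $\bar\br$ shows inductively that $\cF_m(\br_{\tau,k})<\infty$, so all iterates have densities. We set $\br_\tau(0):=\br_0$ and $\br_\tau(t):=\br_{\tau,k}$ for $t\in((k-1)\tau,k\tau]$.

\subsection{Ordering and optimality of the minimizers}

\begin{lemma}[Sorting]\label{lem:sort}
If $\bar\br$ is ordered and $\cF_m(\bar\br)<\infty$, then every minimizer of \eqref{MM} is ordered.
\end{lemma}

\begin{proof}
Let $\bmu$ be a minimizer. Let $\br$ be the ordered pair with the same sum $\s$, and let $c$ separate its two components. Then $\cF_m(\bmu)=\cF_m(\br)$. The function $\mu^2-\rho^2$ has integral zero. It is nonpositive on $(0,c)$, where $\rho^2=\s$, and nonnegative on $(c,L)$, where $\rho^2=0$. Since $\Psi:=\Phi_2-\Phi_1$ is nondecreasing,
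\[
\cG(\bmu)-\cG(\br)=\int_\Om(\Psi-\Psi(c))(\mu^2-\rho^2)\dd x\ge0.
\]
Let $\gamma^i$ be an optimal plan from $\mu^i$ to $\bar\rho^i$. Then $\gamma:=\gamma^1+\gamma^2$ is a plan from $\s$ to $\bar\s$, so by \eqref{iso}
\[
\bW_2^2(\bmu,\bar\br)=\int|x-y|^2\dd\gamma\ge W_2^2(\s,\bar\s)=\bW_2^2(\br,\bar\br).
\]
The minimality of $\bmu$ forces equality. Thus $\gamma$ is optimal, that is, $\gamma=(X,\bar X)_\#\sL_I$. Let $\bar c$ separate the components of $\bar\br$. Restricting both sides to $\{y<\bar c\}$ gives $\gamma^2=(X,\bar X)_\#\sL_{I_2}$. Hence $\mu^2=\rho^2$ and $\bmu=\br$.
\end{proof}

The monotonicity of $\Phi_2-\Phi_1$ will not be used again.

\begin{lemma}[Optimality condition]\label{lem:EL}
In the setting of Lemma~\ref{lem:sort}, let $\br$ be a minimizer and let $v:=(X-\bar X)/\tau$. There is $P\in W^{1,1}(\Om)$ such that, a.e.\ in $\Om$,
\begin{gather}
-\partial_xP=\s\,v(F)+\rho^1\Phi_1'+\rho^2\Phi_2',\label{flux}\\
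P=\s^m\quad\text{if }m<\infty,\qquad\quad\s\le1,\ \ P\ge0,\ \ P(1-\s)=0\quad\text{if }m=\infty.\label{law}
\end{gather}
\end{lemma}

\begin{proof}
The right side of \eqref{flux} is integrable by \eqref{change}. We use \eqref{flux} to define $P$ up to a constant, and we show that the constant can be chosen so that \eqref{law} holds.

Let $\xi$ be Lipschitz with $\xi(0)=\xi(L)=0$. For small $\e>0$, the map $x\mapsto x+\e\xi(x)$ is an increasing bi-Lipschitz bijection of $[0,L]$. So $X_\e:=X+\e\xi(X)$ belongs to $\cK$, and its total density satisfies
\[
\s_\e(x+\e\xi(x))=\frac{\s(x)}{1+\e\xi'(x)}.
\]
The $\Phi_i$ are Lipschitz, hence differentiable a.e. By dominated convergence, \eqref{iso} and \eqref{change},
\begin{equation}\label{var}
\frac{\rm d}{{\rm d}\e}\Big|_{\e=0}\Big(\cG(\br_\e)+\frac1{2\tau}\bW_2^2(\br_\e,\bar\br)\Big)=\sum_i\int_\Om\Phi_i'\,\xi\rho^i\dd x+\int_Iv\,\xi(X)\dd s=\int_\Om P\xi'\dd x.
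\end{equation}

Let $m<\infty$. Then $\cF_m(\br_\e)=\frac1{m-1}\int\s^m(1+\e\xi')^{1-m}$ has derivative $-\int\s^m\xi'$ at $\e=0$. Minimality, applied to $\pm\xi$, gives $\int(P-\s^m)\xi'=0$. Thus $P-\s^m$ is a constant, which we choose to be zero.

Let $m=\infty$. Since $\int(1-\s)=L-M>0$, we can choose the constant so that $\int P(1-\s)=0$. Given a bounded function $\eta\ge0$, define $\xi$ by $\xi(0)=0$ and
\[
\xi'=\eta-\kappa(1-\s),\qquad\kappa:=\frac1{L-M}\int_\Om\eta\dd x.
\]
Then $\xi(L)=0$. If $\e\kappa\le1$, then $1+\e\xi'\ge\s$, so $\s_\e\le1$. Minimality and \eqref{var} give $0\le\int P\xi'=\int P\eta$. Hence $P\ge0$, and our normalization forces $P(1-\s)=0$.
\end{proof}

The mean of $\s$ is $M/L$, so every continuous $P$ satisfying \eqref{law} also satisfies
\begin{equation}\label{min}
0\le\min_{[0,L]}P\le(M/L)^m,
\end{equation}
where the right side is $0$ if $m=\infty$.

\section{The continuum limit}\label{sec:limit}

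We use the notion of solution of \cite[Definition 3.1]{KM}, and include in it the regularity obtained in \cite[Theorem 4.4]{KM}.

\begin{definition}[Weak solution]\label{def:weak}
A weak solution of \eqref{PME} is a curve $\br(t)$ of pairs of densities, with $\br(0)=\br_0$, together with a pressure $p$ satisfying \eqref{pressure}, such that:
\begin{enumerate}
\item each $\rho^i$ is absolutely continuous in time for $W_2$, with square integrable speed;
\item if $m<\infty$, then $\rho^i\in L^{2m-1}(Q)$, $\s^{m-1/2}\in L^2(0,T;H^1(\Om))$ and $\rho^i\partial_xp\in L^r(Q)$ for some $r\in(1,2)$, while if $m=\infty$, then $p\in L^2(0,T;H^1(\Om))$;
\item for $i=1,2$, all $\phi\in C^1(\overline Q)$ and all $0\le t_1<t_2\le T$,
\begin{equation}\label{weak}
\Big[\int_\Om\phi\,\rho^i\dd x\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Om\big(\partial_t\phi-(\partial_xp+\Phi_i')\,\partial_x\phi\big)\rho^i\dd x\dd t.
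\end{equation}
\end{enumerate}
For $m<\infty$, the derivative $\partial_xp$ is taken on $\{\s(t)>0\}$, which is open for a.e.\ $t$.
\end{definition}

\subsection{From the total flux to the two equations}
Let $X_0\in\cK$ correspond to $\br_0$. We call $(X,v,P)$ a \emph{flux solution} if $v\in L^2((0,T)\times I)$, $P\in L^2(Q)$,
\[
X(t)=X_0+\int_0^tv\in\cK\quad\text{and}\quad\cF_m(\br(t))<\infty\qquad\text{for all }t\in[0,T],
\]
and, for a.e.\ $t$, the function $P(t)$ belongs to $W^{1,1}(\Om)$ and \eqref{flux} and \eqref{law} hold.

\begin{lemma}\label{lem:weak}
The pair $\br$ attached to a flux solution is ordered at all times and is a weak solution of \eqref{PME}. If $m=\infty$, its pressure is $p=P$.
\end{lemma}

\begin{proof}
The pair is ordered because $X(t)\in\cK$, and \eqref{iso} gives property (1). For a.e.\ $t$ we have $\partial_xP=\s\,\partial_xp$. For $m<\infty$ this is the chain rule on the open set $\{P(t)>0\}$. For $m=\infty$ it holds because $\s=1$ a.e.\ on that set. In both cases $\partial_xP=0$ a.e.\ on $\{P(t)=0\}$. Since $\rho^1\rho^2=0$, dividing \eqref{flux} by $\s$ gives
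\begin{equation}\label{velocity}
v(F)=-\partial_xp-\Phi_i'\qquad\text{a.e. on }\{\rho^i>0\}.
\end{equation}
For a.e.\ $s$, the path $t\mapsto X(t,s)$ is absolutely continuous with derivative $v$. Differentiating $\phi(t,X(t,s))$, integrating over $(t_1,t_2)\times I_i$ and using \eqref{change}, we get
\begin{equation}\label{transport}
\Big[\int_\Om\phi\,\rho^i\dd x\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Om\big(\partial_t\phi+v(F)\,\partial_x\phi\big)\rho^i\dd x\dd t.
\end{equation}
By \eqref{velocity}, this is \eqref{weak}.

It remains to check (2). Since $\int\s\,v(F)^2\dd x=\|v\|^2$, \eqref{velocity} shows that $\sqrt\s\,\partial_xp\in L^2(Q)$. For $m=\infty$ this suffices, because $\partial_xp=\s\,\partial_xp$ and $\s\le1$. For $m<\infty$ we have $\s=P^{1/m}\in L^{2m}(Q)$, and H\"older's inequality gives $\rho^i\partial_xp\in L^r(Q)$ with $r=4m/(2m+1)$. Finally, $\max(\s,\delta)^{m-1/2}$ is a Lipschitz function of $P$, and its $x$-derivative is $(1-\frac1{2m})\chi_{\{\s>\delta\}}\sqrt\s\,\partial_xp$. Letting $\delta\downarrow0$ gives $\s^{m-1/2}\in L^2(0,T;H^1(\Om))$.
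\end{proof}

\subsection{Stability of the flux identity}
The next statement does not involve $m$. We will use it both for $\tau\downarrow0$ and for $m\to\infty$.

\begin{proposition}\label{prop:compact}
Let $X_n:[0,T]\to\cK$, $v_n:(0,T)\times I\to\R$ and $P_n:Q\to\R$ be measurable. Suppose that, for some constants $C$ and $q\in(1,\infty)$:
\begin{itemize}
\item[(a)] $\|v_n\|_{L^2}\le C$, $\hat X_n(t):=X_0+\int_0^tv_n$ belongs to $\cK$, and $\sup_t\|X_n(t)-\hat X_n(t)\|\to0$;
\item[(b)] $\|\s_n(t)\|_{L^q(\Om)}\le C$ for all $t$;
\item[(c)] for a.e.\ $t$, $P_n(t)\in W^{1,1}(\Om)$, $0\le\min P_n(t)\le C$, and $(X_n,v_n,P_n)$ satisfies \eqref{flux}.
\end{itemize}
Then, along a subsequence, $v_n\rightharpoonup v$ and $P_n\rightharpoonup P$ in $L^2$, and $X_n(t)\to X(t):=X_0+\int_0^tv$ in $\cK$ uniformly in $t$. For each $t$, $\rho^i_n(t)\rightharpoonup\rho^i(t)$ in $L^q(\Om)$ and $F_n(t)\to F(t)$ uniformly. For a.e.\ $t$, $P(t)\in W^{1,1}(\Om)$ and $(X,v,P)$ satisfies \eqref{flux}. Moreover,
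\begin{equation}\label{product}
\int_QP_n(\s_n-\s)\longrightarrow0.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{flux} and \eqref{change},
\[
h_n(t):=\|\partial_xP_n(t)\|_{L^1(\Om)}\le\sqrt M\,\|v_n(t)\|+\sum_iM_i\|\Phi_i'\|_\infty,\qquad 0\le P_n(t)\le C+h_n(t).
\]
So $h_n$ is bounded in $L^2(0,T)$ and $P_n$ is bounded in $L^2(Q)$. The curves $\hat X_n$ are uniformly $\frac12$-H\"older with values in the compact set $\cK$. Weak compactness and the Arzel\`a--Ascoli theorem give the convergence of $v_n$, $P_n$ and $X_n$.

It follows that $\rho^i_n(t)\rightharpoonup\rho^i(t)$ as measures, and by (b) also in $L^q(\Om)$. By dominated convergence, $\rho_n^i\rightharpoonup\rho^i$ in $L^q(Q)$ as well. The monotone functions $F_n(t)$ converge pointwise to the continuous function $F(t)$, hence uniformly on $[0,L]$.

Tested against $\xi\in C_c^\infty(Q)$, the identity \eqref{flux} reads
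\[
\int_QP_n\,\partial_x\xi=\int_0^T\!\!\int_Iv_n\,\xi(t,X_n)\dd s\dd t+\sum_i\int_Q\xi\,\Phi_i'\,\rho^i_n .
\]
Since $\xi(t,X_n)\to\xi(t,X)$ strongly in $L^2$, each term passes to the limit. So $(X,v,P)$ satisfies \eqref{flux} in the sense of distributions on $Q$. Its right side is in $L^1(Q)$. Hence, for a.e.\ $t$, $P(t)\in W^{1,1}(\Om)$ and \eqref{flux} holds.

Finally, $F_n-F$ vanishes at $x=0$ and at $x=L$, so
\[
\Big|\int_QP_n(\s_n-\s)\Big|=\Big|\int_Q\partial_xP_n\,(F_n-F)\Big|\le\|h_n\|_{L^2(0,T)}\Big(\int_0^T\|F_n(t)-F(t)\|_\infty^2\dd t\Big)^{1/2}.
\]
The last integral tends to zero by dominated convergence.
\end{proof}

\subsection{The limit as $\tau\downarrow0$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sort} and induction, every $\br_{\tau,k}$ is ordered. Let $X_{\tau,k}$, $v_{\tau,k}$ and $P_{\tau,k}$ be as in Lemma~\ref{lem:EL}, and let $X_\tau$, $v_\tau$ and $P_\tau$ be their piecewise constant interpolations. Comparing each iterate with the previous one in \eqref{MM} and summing gives, for every $k$,
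\begin{equation}\label{energy}
\cF_m(\br_{\tau,k})+\frac\tau2\sum_{j=1}^k\|v_{\tau,j}\|^2\le A_m:=\cF_m(\br_0)+2\sum_iM_i\|\Phi_i\|_\infty.
\end{equation}
The curve $\hat X_\tau(t)=X_0+\int_0^tv_\tau$ is the piecewise affine interpolation of the $X_{\tau,k}$. It stays in $\cK$ by convexity, and $\|X_\tau(t)-\hat X_\tau(t)\|\le\sqrt{2A_m\tau}$. Thus (a) holds. Condition (b) follows from \eqref{energy} with $q=\min(m,2)$, and (c) follows from Lemma~\ref{lem:EL} and \eqref{min}.

Apply Proposition~\ref{prop:compact} along the given sequence $\tau\downarrow0$. By \eqref{iso}, $\rho^i_\tau\to\rho^i$ in $W_2$ uniformly in time. By lower semicontinuity,
\begin{equation}\label{energylimit}
\sup_t\cF_m(\br(t))\le A_m,\qquad\int_0^T\|v\|^2\dd t\le2A_m .
\end{equation}
We now prove the remaining convergences and \eqref{law}. Then $(X,v,P)$ is a flux solution, and Lemma~\ref{lem:weak} gives assertion (3).

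\smallskip
\emph{The case $m=\infty$.} The densities are bounded by $1$, so they converge weakly-$\star$ in $L^\infty(Q)$. We have $\s\le1$ and $P\ge0$, and by \eqref{product}
\begin{equation}\label{compl}
\int_QP(1-\s)=\lim\int_QP_\tau(1-\s)=\lim\int_QP_\tau(1-\s_\tau).
\end{equation}
The integrals on the right vanish, so $P(1-\s)=0$.

\smallskip
\emph{The case $m<\infty$.} Since $P_\tau=\s_\tau^m$ is bounded in $L^2(Q)$, we have $\s_\tau\rightharpoonup\s$ in $L^{2m}(Q)$. In particular $\s^m\in L^2(Q)$ and $\int_Q\s^m(\s_\tau-\s)\to0$. Together with \eqref{product} and the inequality $|a-b|^m\le|a^m-b^m|$ for $a,b\ge0$, this gives
\[
\int_Q|\s_\tau-\s|^{m+1}\le\int_Q(\s_\tau^m-\s^m)(\s_\tau-\s)\longrightarrow0.
\]
Along a further subsequence $\s_\tau\to\s$ a.e., and therefore $P=\s^m$.

Recall that $\rho^i_\tau=\s_\tau\chi_{I_i}(F_\tau)$. At a.e.\ point where $\s=0$, we have $0\le\rho^i_\tau\le\s_\tau\to0$. At a.e.\ point where $\s>0$, \eqref{change} shows that $F$ lies in one of the open intervals $I_1,I_2$, so $\chi_{I_i}(F_\tau)=\chi_{I_i}(F)$ for small $\tau$. Hence $\rho^i_\tau\to\rho^i$ a.e.\ in $Q$. As $\rho^i_\tau$ is bounded in $L^{2m}(Q)$, the convergence is strong in $L^{2m-1}(Q)$.
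\end{proof}

\section{The incompressible system}\label{sec:infty}

\subsection{The limit as $m\to\infty$}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By the preceding proof, $\br_m$ comes from a flux solution $(X_m,v_m,P_m)$ which satisfies \eqref{energylimit}. For $m\ge2$ we have $A_m\le A:=M+2\sum_iM_i\|\Phi_i\|_\infty$. For fixed $q$ and $m\ge\max(q,2)$, H\"older's inequality gives
\[
\sup_t\|\s_m(t)\|_{L^q(\Om)}\le L^{1/q-1/m}\big((m-1)A\big)^{1/m}\longrightarrow L^{1/q}\qquad\text{as }m\to\infty.
\]
Also $0\le\min P_m(t)\le1$ by \eqref{min}. So Proposition~\ref{prop:compact} applies, with $\hat X_m=X_m$. The displayed bound shows that the densities converge weakly in every $L^q(Q)$ with $q<\infty$, and that $\|\s(t)\|_{L^q(\Om)}\le L^{1/q}$. Letting $q\to\infty$ gives $\s(t)\le1$. Clearly $P\ge0$. Since $r^m(1-r)\le1/m$ for all $r\ge0$, we obtain as in \eqref{compl}
\[
\int_QP(1-\s)=\lim\int_Q\s_m^m(1-\s_m)\le0.
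\]
Thus \eqref{law} holds with $m=\infty$, and Lemma~\ref{lem:weak} concludes the proof.
\end{proof}

\subsection{Patch solutions}
If $\s\le1$, then $X(s)-s=\int_0^{X(s)}(1-\s)\dd x$ is nondecreasing with values in $[0,L-M]$. Let $\cK_1$ be the set of all $Y\in\cK$ for which $Y(s)-s$ has these two properties. This way of writing the constraint appears in \cite{PW}. The next lemma is akin to the description of the normal cone to the monotone maps in \cite{NS}.

\begin{lemma}\label{lem:VI}
Let $\br$ be an ordered weak solution of {\rm(PME$_\infty$)}. Then $X\in H^1(0,T;L^2(I))$ and, with $v:=\partial_tX$, \eqref{velocity} holds. For a.e.\ $t$,
\begin{equation}\label{VI}
\sum_i\int_{I_i}\big(v+\Phi_i'(X)\big)(Y-X)\dd s\ge0\qquad\text{for all }Y\in\cK_1 .
\end{equation}
\end{lemma}

\begin{proof}
The regularity of $X$ follows from \eqref{iso}, and it implies \eqref{transport}. Subtracting \eqref{weak}, in which $\partial_x\phi$ can be any smooth function, gives \eqref{velocity}.

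Write $Y(s)=s+Z(s)$, and extend $Z$ to $[0,M]$ by its limits at the endpoints. By \eqref{change}, \eqref{velocity} and $\s\,\partial_xp=\partial_xp$, the left side of \eqref{VI} equals
\[
\int_\Om\partial_xp\,(x-F)\dd x-\int_\Om\partial_xp\;Z(F)\dd x.
\]
We integrate by parts in both terms. The first integral equals $(L-M)p(L)$, because $p(1-\s)=0$. The second is at most $(L-M)p(L)$, because $p\ge0$ and $Z(F)$ is nondecreasing with values in $[0,L-M]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patch}]
Fix $i$. Let $Z(t,s):=X(t,s)-s$, and let $z(t)$ be the mean of $Z(t)$ over $I_i$. The map $Y$ which equals $s+z(t)$ on $I_i$ and $X(t)$ elsewhere belongs to $\cK_1$. So \eqref{VI} gives
\[
\frac{\rm d}{{\rm d}t}\,\frac12\int_{I_i}(Z-z)^2\dd s=\int_{I_i}v\,(Z-z)\dd s\le-\int_{I_i}\Phi_i'(X)(Z-z)\dd s\le0.
\]
The last step is Chebyshev's integral inequality, as $\Phi_i'(X)$ and $Z$ are both nondecreasing in $s$. Initially $Z=z$ on $I_i$, so this remains true at all times. Hence $\rho^i(t)=\chi_{(a^i(t),b^i(t))}$ with $(a^i(t),b^i(t))=I_i+z(t)$, and $v=\dot z$ on $I_i$. By \eqref{velocity} and \eqref{pressure}, for a.e.\ $t$,
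\begin{equation}\label{HS}
\dot a^i=\dot b^i=-\partial_xp-\Phi_i'\quad\text{a.e. in }(a^i,b^i),\qquad p=0\quad\text{outside }[a^1,b^1]\cup[a^2,b^2].
\end{equation}
In particular $-\partial_{xx}^2p=\Phi_i''$ in each patch, in the sense of distributions. The two velocities agree at a.e.\ time of contact, since $\dot b^2=\dot a^1$ a.e.\ on $\{b^2=a^1\}$.
\end{proof}

\appendix

\section{Failure of pointwise convergence when $m=\infty$}\label{sec:example}

\begin{proposition}
For $m=\infty$ there are convex $C^1$ potentials $\Phi_1=\Phi_2$ and data satisfying \eqref{Hrho} such that neither $\rho^1_\tau$ nor $\rho^2_\tau$ converges a.e.\ in $Q$ along any sequence $\tau\downarrow0$.
\end{proposition}

\begin{proof}
Let $L=5$ and $T=1$. Let $\theta$ be the Cantor function on $[0,1]$, extended by $1$ on $[1,5]$, and put
\[
u:=3-\theta,\qquad\Phi_1'=\Phi_2':=-u,\qquad\rho_0^2:=\tfrac12\chi_{(0,1/2)},\qquad\rho^1_0:=\tfrac12\chi_{(1/2,1)}.
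\]
Then $I=(0,\frac12)$ and $X_0(s)=2s$.

\smallskip
\emph{Claim 1. The discrete densities take only the values $0$, $\frac12$ and $1$.}

Fix $\tau$ and omit it from the notation. On $B:=\{0<\s_k<1\}$ we have $P_k=0$ a.e., hence $\partial_xP_k=0$ a.e. So \eqref{flux} gives $v_k(F_k)=u$ a.e.\ on $B$. Since $X_k(F_k(x))=x$ for a.e.\ $x\in B$, this means $X_{k-1}(F_k(x))=x-\tau u(x)$. Applying $F_{k-1}$, we get
\[
F_k(x)=F_{k-1}(x-\tau u(x))\qquad\text{for a.e. }x\in B.
\]
Almost all of $\Om$ is covered by countably many intervals on which $u$ is constant. On each of them both sides are Lipschitz, so their derivatives agree a.e.\ on the set where they coincide. Thus $\s_k(x)=\s_{k-1}(x-\tau u(x))$ a.e.\ on $B$. By induction $\s_k\in\{0,\frac12,1\}$ a.e., and by \eqref{change} the same holds for $\rho^i_k$.

\smallskip
\emph{Claim 2. For any limit of the scheme and any $t\ge\frac12$, we have $\frac12<\rho^i(t)<\frac34$ a.e.\ on $\{\rho^i(t)>0\}$.}

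Let $G(x):=\int_0^x{\rm d}y/u(y)$ and $Y(t,s):=G^{-1}(G(2s)+t)$. As $u$ is continuous and $2\le u\le3$, the map $Y$ is $C^1$ and
\[
\partial_tY=u(Y),\qquad 2s+2t\le Y\le4,\qquad\partial_sY=\frac{2u(Y)}{u(2s)}\ge\frac43 .
\]
So $Y(t)\in\cK_1$ and $Y(0)=X_0$. Let $X$ correspond to a limit of the scheme. Since $u$ is nonincreasing, \eqref{VI} gives
\[
\frac{\rm d}{{\rm d}t}\,\frac12\|X-Y\|^2=\int_I(v-u(Y))(X-Y)\dd s\le\int_I(u(X)-u(Y))(X-Y)\dd s\le0.
\]
Hence $X=Y$. For $t\ge\frac12$ we have $Y\ge1$ and $u(Y)=2$. Therefore $\s(t,Y(t,s))=1/\partial_sY=u(2s)/4$, which lies in $(\frac12,\frac34)$ for every $s\in I$. This proves the claim.

\smallskip
If $\rho^i_\tau$ converged a.e.\ along some sequence, its limit would coincide with a weak limit given by Theorem~\ref{thm:main}. The two claims exclude this.
\end{proof}

\end{document}
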